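\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Nc}{N_c}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}

\title{Faster exact calculations in color space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact color sum for a tree-level amplitude with $n$ gluons presently takes $O(17^n)$ operations in SU(3) multiplet bases, and at least $(n-2)!$ operations with methods based on color-ordered amplitudes. In this paper we lower both bounds. We start with trace bases, and show that the color sum, with its full dependence on $\Nc$, can be found in $(n!)^{1/2+o(1)}$ operations. We then turn to multiplet bases, where all SU(3) coefficients of the amplitude, and hence the color sum, are obtained in $O(n^2\,9^n)$ operations. The base 9 is optimal for any method that lists all off-shell currents in a multiplet basis, and no method that lists the coefficients of the amplitude can have a base below 8. The results are proven operation counts; no implementation is reported.
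\end{abstract}

\section{Introduction}

Multi-jet final states at the LHC call for amplitudes with many colored partons, and for these an exact sum over colors is expensive. The two main tools, trace bases and orthogonal multiplet bases, were surveyed by Sjodahl and Keppeler \cite{source}. They presented their general construction of multiplet bases \cite{KS} as a route to faster exact calculations, but left the size of the gain open.

For $n$ gluons at tree level, the best bound we know of is the $O(17^n)$ of Bolinder, Frederix and Sjodahl \cite{BFS}, obtained by off-shell recursion in SU(3) multiplet bases. For other $\Nc$ their counting gives $(2\Nc^2-1)^n$. The fastest methods in practice \cite{FHS,Charg} start from color-ordered amplitudes. Their cost need not grow with $\Nc$, but it is at least $(n-2)!$. The complexity of color sums is also the subject of the very recent ref.~\cite{Zhang}, with which we have not made a detailed comparison.

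Here we improve on both the factorial and the exponential scaling. After fixing the notation in Section~\ref{sec:space}, we show in Section~\ref{sec:trace} that the factorial can essentially be replaced by its square root. In Section~\ref{sec:multiplet} we reduce $17^n$ to $n^2\,9^n$. Extensions and lower bounds follow in Section~\ref{sec:scope}.

\section{Color space}
\label{sec:space}

For fixed momenta $p_i$ and polarizations $\epsilon_i$, an $n$-gluon amplitude is an SU($\Nc$) invariant tensor $\M^{a_1\dots a_n}$. The color sum is its squared norm,
\begin{equation}
 \langle \M,\M\rangle=\sum_{a_1,\dots,a_n}\left|\M^{a_1\dots a_n}\right|^2 .
\end{equation}
We use $\tr(t^at^b)=\delta^{ab}$ and drop the overall coupling and phase. By cost we mean the number of arithmetic operations on complex numbers for one phase space point, including those spent on the kinematics. The helicities are arbitrary, and no propagator is on its pole.

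Tree amplitudes follow from the color-dressed Berends--Giele recursion \cite{BG,DHM}, which can be read off from the field equation \cite{MS,MiS}. With the coupling absorbed into the field, the Yang--Mills equation in Lorenz gauge is
\begin{equation}
 \Box A_\nu=-[A^\mu,G_{\mu\nu}],\qquad
 G_{\mu\nu}=2\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu].
\end{equation}
To each non-empty subset $S$ of $I=\{1,\dots,n-1\}$, with total momentum $P_S$, belongs a current $J(S)=(A_\nu,G_{\mu\nu})$. It has 20 Lie algebra valued components and depends on the colors of the gluons in $S$. For a single gluon, $A_\nu=\epsilon_\nu t^{a}$ and $G_{\mu\nu}=i(2p_\mu A_\nu-p_\nu A_\mu)$. For larger sets,
\begin{equation}
 J(S)=\Pi_S\sum_{\emptyset\ne R\subsetneq S}V\big(J(R),J(S\setminus R)\big),
 \label{eq:BG}
\end{equation}
with the vertex
\begin{equation}
 V(J,J')=\big([A^\mu,G'_{\mu\nu}],\,[A_\mu,A'_\nu]\big).
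\end{equation}
The propagator $\Pi_S$ maps a pair $(X_\nu,Y_{\mu\nu})$ to
\begin{equation}
 A_\nu=X_\nu/P_S^2,\qquad
 G_{\mu\nu}=i(2P_{S\mu}A_\nu-P_{S\nu}A_\mu)+Y_{\mu\nu}.
\end{equation}
In the last step we instead set $\Pi_I(X,Y)=\epsilon_n\cdot X$, so that $\M^{a_1\dots a_n}=\tr\big(t^{a_n}J(I)\big)$.

We will need only two properties of this recursion:
\begin{enumerate}
\item[{\it (i)}] $V$ is bilinear and independent of the momenta, and its color factor is one structure constant $if^{abc}$.
\item[{\it (ii)}] $\Pi_S$ is linear, does not act on color, and is determined by the set $S$.
\end{enumerate}
Iterating eq.~(\ref{eq:BG}) writes $J(S)$ as a sum over binary trees whose lines are labeled by subsets of $S$. We refer to these trees as diagrams.

\section{Trace bases}
\label{sec:trace}

In a trace basis $\M$ has $(n-1)!$ coefficients, of which $(n-2)!$ suffice \cite{DDM}. Since the basis is not orthogonal, direct squaring costs the square of this number. Frederix, Hirschi and Sjodahl recently avoided the double sum by a Fourier transform on the symmetric group \cite{FHS}, but the $(n-2)!$ coefficients still have to be computed.

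To do better, we must avoid writing down $\M$. The key observation is that the amplitude and its conjugate can be assembled together, in such a way that only about half of the color indices are open at any time.

\medskip\noindent
{\bf Result 1.} {\it There is an absolute constant $C$ such that the following holds for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] All coefficients of $\langle\M,\M\rangle$, as a polynomial in $\Nc$, can be computed at a cost of at most $\sqrt{n!}\,(C\ln^4 n)^n=(n!)^{1/2+o(1)}$.
\item[(b)] For fixed $\Nc\ge3$ (and $n$ large depending on $\Nc$), its value can be computed at a cost of at most $(C\Nc\ln^4\Nc)^n$.
\end{enumerate}}

The proof has three steps. The first adapts the decomposition of a tree into $m$-bridges by Gazit, Miller and Teng \cite{GMT} to a sum over trees. The others use the familiar fact that the cost of contracting a tensor network is governed by the number of open lines, see e.g.\ \cite{MarkovShi}.

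\paragraph{Cutting the amplitude into blocks.}
Fix an integer $m$ with $1\le m\le n-2$, and define the level of a set by
\begin{equation}
 \lambda(S)=\lfloor(|S|-1)/m\rfloor .
\end{equation}
Let $\lambda(S)\ge1$. When $S$ splits into two parts, at most one of them has level $\lambda(S)$, since the other then has fewer than $m$ elements and hence level 0. In a diagram for $J(S)$ we can therefore start at $S$ and follow the unique line of level $\lambda(S)$ for as long as there is one. We end at a line $S'$ which splits into an ordered pair $(S_1,S_2)$ with
\begin{equation}
 \lambda(S_1),\,\lambda(S_2)<\lambda(S_1\cup S_2)=\lambda(S).
 \label{eq:crit}
\end{equation}
In particular $|S\setminus S'|<m$. Conversely, if a diagram has a vertex obeying eq.~(\ref{eq:crit}), all lines between it and $S$ have level $\lambda(S)$, so it is the vertex we reach. Every diagram thus has exactly one such vertex.

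Now collect the diagrams with given $(S_1,S_2)$. The subdiagrams for $S_1$ and $S_2$ are unrestricted, and by {\it (ii)} the rest of the diagram does not depend on them. Hence
\begin{equation}
 J(S)=\sum_{(S_1,S_2)}B_{S,S_1,S_2}\big(J(S_1),J(S_2)\big),
 \label{eq:block}
\end{equation}
where the sum runs over disjoint non-empty subsets of $S$ obeying eq.~(\ref{eq:crit}). The bilinear map $B$ is itself given by the recursion (\ref{eq:BG}) with at most $m$ legs. These are the gluons of $S\setminus S'$ and one leg $\Pi_{S'}V(\cdot\,,\cdot)$ of momentum $P_{S'}$.

We apply eq.~(\ref{eq:block}) repeatedly to $J(I)$ until only currents of level 0 remain. These currents and the maps $B$ will be called blocks. Each block carries at most $m$ external gluons (counting gluon $n$ in the top block) and at most $m+2$ lines in total.

In each term of the expansion of $J(S)$ there is one block if $\lambda=\lambda(S)$ vanishes, and there are at most $4\lambda-1$ blocks otherwise. This follows by induction, as the levels $\lambda_i=\lambda(S_i)$ satisfy $\lambda_i\le\lambda-1$ and $\lambda_1+\lambda_2\le\lambda$. Indeed, if both, one or none of the $\lambda_i$ vanish, the number of blocks is at most
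\begin{equation}
 3,\qquad 2+\big(4(\lambda-1)-1\big),\qquad 1+(4\lambda_1-1)+(4\lambda_2-1),
\end{equation}
respectively, and none of these exceeds $4\lambda-1$.

We have thus written $\M=\sum_\Gamma\M_\Gamma$, where each $\Gamma$ is a tree of at most $K=\lfloor 4n/m\rfloor$ blocks. It is specified by its shape, which takes one bit per block, and by assigning each gluon to a block. All $\Gamma$ are therefore found by testing eq.~(\ref{eq:crit}) on at most $2^{K+1}K^n$ candidates, and
\begin{equation}
 \langle\M,\M\rangle=\sum_{\Gamma,\Gamma'}\langle\M_\Gamma,\M_{\Gamma'}\rangle
 \label{eq:pairs}
\end{equation}
has at most $4^{K+1}K^{2n}$ terms.

\paragraph{Ordering the blocks.}
One term of eq.~(\ref{eq:pairs}) is a closed network of at most $2K$ blocks. It has fewer than $2K$ lines internal to $\Gamma$ or $\Gamma'$, which we set aside for the moment. The other lines are the $n$ external gluons. Each joins two different blocks, and each block meets at most $m$ of them. We claim that the blocks can be ordered such that at most $w_0+m$ gluons leave any initial segment, where
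\begin{equation}
 w_0=n/2+2\sqrt{nm}.
\end{equation}

First put each block into a left or a right group, independently and with equal probability. Let $x$ and $y$ count the gluons with both ends on the left and on the right, respectively. Each is a sum of $n$ indicator variables with mean $1/4$ and variance $3/16$. Two indicators are independent unless the gluons share a block, and a gluon shares a block with at most $2m$ gluons, itself included. The variances of $x$ and $y$ are therefore at most $2nm\cdot3/16<nm/2$. Hence some division satisfies
\begin{equation}
 (x-n/4)^2+(y-n/4)^2\le nm ,
\end{equation}
and we find it by trying all of the at most $4^K$ divisions. For this division, none of $2x$, $2y$ and the number $z=n-x-y$ of crossing gluons exceeds $w_0$.

Next move the blocks of the right group to the left one at a time, always choosing a block that makes the new $z$ smallest. Moving a block changes $z$ by the number of its gluons that end on the right, minus the number that end on the left. Summed over the blocks still on the right, this is $2y'-z$, where $y'\le y$ counts the gluons still entirely on the right. If $z\ge w_0$ the sum is not positive, and our move does not increase $z$. If $z<w_0$ it increases $z$ by at most $m$. Thus $z\le w_0+m$ throughout.

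This orders the right group. Starting again from the same division and emptying the left group in the same way gives, read backwards, the first part of the ordering. The claim follows. With the internal lines restored, the number of lines leaving an initial segment is at most
\begin{equation}
 w=\lfloor w_0\rfloor+m+2K .
\end{equation}

\paragraph{Contracting.}
We multiply the blocks together in this order. Let $D(r)$ be the number of color coefficients stored for a tensor with $r$ open lines. In case (b) we store components, and may take $D(r)=\Nc^{2r}$.

In case (a) we use traces. By {\it (i)}, every color factor in eq.~(\ref{eq:pairs}) is a closed graph of structure constants. These vanish if any index belongs to U(1), so we may sum over the generators of U($\Nc$), for which
\begin{equation}
 \tr(t^aX)\tr(t^aY)=\tr(XY),\qquad \tr(t^aXt^aY)=\tr X\,\tr Y,\qquad \tr 1=\Nc .
\end{equation}
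With $if^{abc}=\tr([t^a,t^b]t^c)$, any tensor we meet is a combination of products of traces. For $r$ open lines there are $D(r)=r!$ such products, one for each permutation. Contracting two products gives a single product times a power of $\Nc$, and the coefficients remain polynomials in $\Nc$ of degree $O(n)$. Neither orthogonality nor linear independence is used.

In both cases, joining tensors with $r$ and $r'$ lines costs at most $D(r)D(r')$, times a polynomial in $n$ and a factor $20^{2K}$ for the Lorentz components of the internal lines. Each block is obtained from at most $3^m$ vertex evaluations in eq.~(\ref{eq:BG}), on tensors with at most $m+2$ lines. It is then joined to a tensor with at most $w$ lines. Since $m,K=O(n)$, the total cost of eq.~(\ref{eq:pairs}) is at most
\begin{equation}
 K^{2n}\,D(w)\,D(m+2)^2\,e^{O(n)} .
 \label{eq:total}
\end{equation}

For (a) we take $m=\lceil n/\ln^2n\rceil$. Then $K\le4\ln^2n$ and $w=n/2+O(n/\ln n)$, so that
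\begin{equation}
 w!\le\lfloor n/2\rfloor!\;w^{O(n/\ln n)}\le\sqrt{n!}\;e^{O(n)},\qquad (m+2)!=e^{O(n/\ln n)} .
\end{equation}
For (b) we take $m=\lceil n/\ln^2\Nc\rceil$. Then $K\le4\ln^2\Nc$ and, using $\ln\Nc>1$,
\begin{equation}
 D(w)\le\Nc^{\,n}\,e^{6n+o(n)},\qquad D(m+2)^2\le e^{4n+o(n)} .
\end{equation}
Inserting these in eq.~(\ref{eq:total}) proves Result 1.

\section{Multiplet bases}
\label{sec:multiplet}

The constant in Result 1 is too large to give a gain for $\Nc=3$, and there we turn to multiplet bases \cite{KS}. Gluons 1 and 2 are coupled to a multiplet $\alpha_2$, this is coupled with gluon 3 to $\alpha_3$, and so on until a singlet is reached. A basis vector is labeled by the sequence of multiplets, together with a vertex label wherever a multiplet occurs more than once. We allow any choice of orthonormal vertices.

Color structures are usually decomposed into these bases with Wigner $6j$ symbols \cite{ST,KPS}. This is also how ref.~\cite{BFS} treats eq.~(\ref{eq:BG}), with a term for each splitting of each set $S$. The base $17=1+8+8$ reflects that a gluon is either absent from $S$, or an octet in $R$, or an octet in $S\setminus R$. We will merge the last two options.

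\medskip\noindent
{\bf Result 2.} {\it For fixed $\Nc$, all coefficients of $\M$ in a multiplet basis, and hence $\langle\M,\M\rangle$, can be computed at cost $O(n^2\Nc^{2n})$, storing $O(n\Nc^{2n})$ numbers. For QCD the cost is $O(n^2\,9^n)$.}
\medskip

The tool is the fast subset convolution of Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK}, which has recently also been applied to multiple soft-gluon currents \cite{soft}. Used separately for each of the $8^n$ color assignments it would only give base 16. The gain comes from a single transform shared by all assignments. This transform is not SU(3) covariant, so we work with components and return to multiplets at the end.

\paragraph{Solving the recursion.}
We describe a set $S$ together with the colors of its gluons by a word
\begin{equation}
 c\in\{0,1,\dots,\Nc^2-1\}^{n-1},
\end{equation}
where $c_i=0$ means that gluon $i$ is absent. The weight $|c|$ is the number of non-zero letters. Let $J_k(c)$ be the corresponding current if $|c|=k$, and zero otherwise.

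Write $c\preceq u$ if $c$ is obtained from the word $u$ by replacing some letters (possibly none) by 0. For any function $F$ of words define
\begin{equation}
 \widehat F(u)=\sum_{c\preceq u}F(c).
 \label{eq:zeta}
\end{equation}
This is the tensor product of $n-1$ copies of the one-letter map
\begin{equation}
 F(0)\mapsto F(0),\qquad F(a)\mapsto F(a)+F(0)\quad(a\ne0).
\end{equation}
Applying one factor at a time takes fewer than $n\Nc^{2(n-1)}$ additions per component. The inverse takes equally many subtractions.

Assume that $\widehat J_1,\dots,\widehat J_{k-1}$ are known, and form, word by word,
\begin{equation}
 H_k(u)=\sum_{j=1}^{k-1}V\big(\widehat J_j(u),\widehat J_{k-j}(u)\big).
 \label{eq:H}
\end{equation}
By {\it (i)}, this expands into a sum over all pairs $c',c''\preceq u$. Two such words agree wherever both are non-zero, so they have a smallest common extension $c'\vee c''$. The condition $c',c''\preceq u$ is equivalent to $c'\vee c''$ existing and satisfying $c'\vee c''\preceq u$. Therefore $H_k=\widehat W_k$, with
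\begin{equation}
 W_k(c)=\sum_{j=1}^{k-1}\;\sum_{c'\vee c''=c}V\big(J_j(c'),J_{k-j}(c'')\big).
\end{equation}
In a non-zero term, $|c|$ equals $k$ minus the number of gluons present in both $c'$ and $c''$. For $|c|=k$ the two words thus share no gluon, and $W_k(c)$ is exactly the sum over $R$ in eq.~(\ref{eq:BG}). All terms that use a gluon twice end up at lower weight.

For example, for two gluons with currents $J$ and $J'$ the inverse transform reads
\begin{equation}
 V(J+J',J+J')-V(J,J)-V(J',J')=V(J,J')+V(J',J).
\end{equation}
Each subtracted term depends on one color only, and is reused for all colors of the other gluon.

Starting from $\widehat J_1$, we now repeat the following for $k=2,\dots,n-1$:
\begin{enumerate}
\item Evaluate $H_k$ from eq.~(\ref{eq:H}).
\item Invert eq.~(\ref{eq:zeta}) to obtain $W_k$.
\item Apply the appropriate $\Pi_S$ to each word of weight $k$, and set all other entries to zero. By {\it (ii)}, this gives $J_k$.
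\item Compute and store $\widehat J_k$.
\end{enumerate}
Each step costs $O(n\Nc^{2n})$. After $O(n^2\Nc^{2n})$ operations we have $J_{n-1}$, that is, all components of $\M$.

\paragraph{Projecting onto multiplets.}
Projecting onto each basis vector separately would spoil the bound. Instead we couple one gluon at a time, as in the Schur transform of ref.~\cite{BCH}. We give the counting for SU(3).

A multiplet in $8^{\otimes k}$ has Dynkin labels with $p+q\le2k$. There are hence at most $(2k+1)^2$ different multiplets, with dimensions
\begin{equation}
 d_\alpha=\tfrac12(p+1)(q+1)(p+q+2)\le(k+1)^3 .
 \label{eq:dim}
\end{equation}
For each of them, the chosen vertices form a unitary Clebsch--Gordan matrix $U_\alpha$ of size $8d_\alpha$, which decomposes $\alpha\otimes8$. These are polynomially many matrices of polynomial size. They do not depend on the kinematics and are found once by linear algebra \cite{Alex}.

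Suppose that the first $k$ gluons have been coupled. An entry of $\M$ is then labeled by a sequence of multiplets and vertices ending in some $\alpha_k$, a state in $\alpha_k$, and the colors $a_{k+1},\dots,a_n$. We apply $U_{\alpha_k}$ to the state index and $a_{k+1}$, keeping all other labels fixed. The change of basis is unitary, so there are always $8^n$ entries, and each new entry is a sum of $8d_{\alpha_k}$ terms.

After the last gluon, the entries whose sequence ends in the singlet are, by the definition of the basis, the wanted coefficients. By eq.~(\ref{eq:dim}) the total cost is $O(n^4\,8^n)$, which is $O(9^n)$. For any other fixed $\Nc$, the Dynkin labels again sum to at most $2k$, so the number of multiplets and their dimensions are polynomial in $k$. The cost is then a polynomial times $(\Nc^2-1)^n$, which is $O(\Nc^{2n})$. This proves Result 2.

\section{Scope and limits}
\label{sec:scope}

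\subsection{Helicities and quarks}

In solving the recursion we never used that the non-zero letters are colors. If they label both color and helicity, an SU(3) gluon has $1+16$ letters. The multiplet coefficients for all $2^n$ helicity configurations then cost $O(n^2\,17^n)$, including $O(n^4\,16^n)$ for the projections. Up to the factor $n^2$, this is the bound of ref.~\cite{BFS} for a single configuration.

Result 2 also holds with any fixed number of $q\overline q$-pairs. The interaction term of the Dirac equation and the quark current are bilinear and free of derivatives. Adding spinor components to $J$ therefore preserves the form of eq.~(\ref{eq:BG}), with a momentum independent $V$. For distinct flavors all diagrams have the same fermion sign, and identical flavors require a signed sum over a fixed number of pairings. In the projection, quarks and anti-quarks are coupled with the Clebsch--Gordan matrices for $\alpha\otimes3$ and $\alpha\otimes\overline3$.

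\subsection{Lower bounds}

Let $\Delta_n$ be the dimension of the SU(3) color space for $n$ gluons, and let $\mu_\alpha$ be the multiplicity of $\alpha$ in $8^{\otimes k}$. Then $\sum_\alpha\mu_\alpha d_\alpha=8^k$ and $\Delta_{2k}=\sum_\alpha\mu_\alpha^2$. The Cauchy--Schwarz inequality and eq.~(\ref{eq:dim}) give
\begin{equation}
 \Delta_{2k}\ge\frac{8^{2k}}{(2k+1)^2(k+1)^6}.
\end{equation}
Since $8\subset8\otimes8$, we also have $\Delta_{2k+1}\ge\Delta_{2k}$ for $k\ge1$. Thus $\Delta_n\ge\kappa\,8^n/n^8$ for $n\ge2$ and some $\kappa>0$. No method that lists all multiplet coefficients of $\M$ can have a base below 8.

A current with $k$ gluons has $\Delta_{k+1}$ multiplet coefficients. All currents together therefore have
\begin{equation}
 \sum_{k=1}^{n-1}\binom{n-1}{k}\Delta_{k+1}\ge\frac{8\kappa}{n^8}\left(9^{n-1}-1\right)
\end{equation}
coefficients. Our method can deliver all of them, since projecting every current costs $\sum_k\binom{n-1}{k}O(k^4\,8^k)=O(n^4\,9^n)$. For the task solved in ref.~\cite{BFS}, that of finding all currents in a multiplet basis, the optimal base is thus exactly 9.

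Neither bound applies to the color sum alone. Indeed, the same argument shows that the SU($\Nc$) color space has dimension $(\Nc^2-1)^n$ up to a polynomial factor, and for large enough $\Nc$ the cost in Result 1(b) is exponentially smaller than this.

\subsection{Practical use}

The improvements are asymptotic. Result 1 has a large overhead, and Result 2 works with components, thereby giving up a polynomial saving from color conservation. For eleven gluons it handles $9^{10}\approx3.5\times10^9$ words, compared to $9!=362\,880$ ordered amplitudes. We therefore do not expect either method, as it stands, to outrun the codes of refs.~\cite{FHS,Charg} at the multiplicities they reach. The inverse transform also involves cancellations, whose effect on floating point accuracy we have not analyzed.

\section{Conclusions}

With trace bases, an exact color sum does not require the factorially many ordered amplitudes. By cutting the amplitude and its conjugate into blocks and contracting these in a suitable order, the full polynomial in $\Nc$ is obtained in $(n!)^{1/2+o(1)}$ operations.

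With multiplet bases, all SU(3) coefficients of a tree amplitude are obtained in $O(n^2\,9^n)$ operations, compared to the earlier $O(17^n)$. For a recursion that delivers all currents, the base 9 cannot be lowered. If only the coefficients of the amplitude are wanted, the optimal base lies between 8 and 9, and its exact value remains open.

\end{document}
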